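\documentclass[12pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Asymptotics for a special solution of the thirty fourth\\
Painlev\'e equation without steepest descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distinguished solution $u_\alpha$ of the Painlev\'e XXXIV equation
describes unitary random matrix ensembles with a factor
$|\det M|^{2\alpha}$ at a soft edge. Its, Kuijlaars and \"Ostensson found
the behavior of $u_\alpha(s)$ as $s\to\pm\infty$ by two applications of the
Deift-Zhou method. We give a short proof of their theorem, for all
$\alpha>-1/2$ and with the same error terms, by classical arguments for
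ordinary differential equations. At $-\infty$ we construct a solution with
the required behavior and read off its monodromy along a sequence of its
zeros. At $+\infty$ the result follows from a Riccati inequality. No
parametrices and no singular integral equations are needed. For
$\alpha\neq0$ the proof also shows that the behavior at $-\infty$
characterizes $u_\alpha$ among real solutions.
\end{abstract}

\section{Introduction and statement of results}

Let $\alpha>-1/2$. In the ensemble
$Z_{n,N}^{-1}|\det M|^{2\alpha}e^{-N\Tr V(M)}\,dM$ of $n\times n$ Hermitian
matrices, suppose that the origin is a regular right edge of the limiting
spectrum. Its, Kuijlaars and \"Ostensson \cite{IKO1} showed that the
eigenvalue statistics near the origin are then governed, in a double scaling
limit, by a particular solution $u_\alpha$ of the Painlev\'e XXXIV equation
\begin{equation}\label{P34}
 u''=4u^2+2su+\frac{(u')^2-(2\alpha)^2}{2u}.
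\end{equation}
In \cite{IKO2} they determined the asymptotics of $u_\alpha$ at both ends of
the real line. The purpose of this paper is to give a simpler proof of that
result. We first recall how $u_\alpha$ is defined by a Riemann-Hilbert (RH)
problem.

\subsection{The model RH problem}

Let $\Sigma_1,\dots,\Sigma_4$ be the rays $\arg z=0,\,2\pi/3,\,\pi,\,-2\pi/3$.
The first is oriented away from the origin and the other three towards it,
and the $+$ side of a ray is on its left. We write $\Omega_j$ for the sector
that follows $\Sigma_j$ in the counterclockwise direction, and we put
$\theta=\frac23z^{3/2}+sz^{1/2}$ and $\sigma_3=\operatorname{diag}(1,-1)$.

\paragraph{Riemann-Hilbert problem for $\Psi_\alpha$}
\begin{enumerate}
\item[(a)] $\Psi_\alpha$ is a $2\times2$ matrix function, analytic off the
four rays.
\item[(b)] $\Psi_{\alpha,+}=\Psi_{\alpha,-}v_j$ on $\Sigma_j$, where
\[
 v_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
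 v_2=\begin{pmatrix}1&0\\e^{2\pi i\alpha}&1\end{pmatrix},\quad
 v_3=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
 v_4=\begin{pmatrix}1&0\\e^{-2\pi i\alpha}&1\end{pmatrix}.
\]
\item[(c)] $\Psi_\alpha(z)=z^{-\sigma_3/4}\frac1{\sqrt2}
\begin{pmatrix}1&i\\i&1\end{pmatrix}
\bigl(I+O(z^{-1/2})\bigr)e^{-\theta\sigma_3}$ as $z\to\infty$.
\item[(d)] As $z\to0$ we have $\Psi_\alpha(z)=O(|z|^{-|\alpha|})$, and in
$\Omega_1\cup\Omega_4$ the first column is $O(|z|^{\alpha})$.
\end{enumerate}

The following result contains no information about large $s$. It is all that
we assume about $u_\alpha$; see Proposition~2.1 and Theorems~1.2, 1.4 and 1.5
of \cite{IKO1}.

\begin{theorem}[\cite{IKO1}]\label{thm:def}
For $\alpha>-1/2$ and $s\in\mathbb R$ the RH problem has a solution, which is
unique up to a left factor
$\left(\begin{smallmatrix}1&0\\ *&1\end{smallmatrix}\right)$ independent of
$z$. The function
\begin{equation}\label{udef}
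 u_\alpha(s)=i\lim_{z\to0}\bigl[z\,(\partial_z\Psi_\alpha)\,
 \Psi_\alpha^{-1}\bigr]_{12}
\end{equation}
does not depend on this factor. It is a meromorphic solution of \eqref{P34}
with no real poles.
\end{theorem}

In \cite{IKO2} the left factor is fixed by a stronger form of (c). The
function $u_\alpha$ is the same, and \eqref{udef} is one of the two formulas
given for it there.

\subsection{Main result}

We prove the following theorem, which is Theorem 1.2 of \cite{IKO2}.

\begin{theorem}\label{thm:main}
For every $\alpha>-1/2$,
\begin{align}
 u_\alpha(s)&=\frac{\alpha}{\sqrt s}+O(s^{-2}),
 && s\to+\infty,\label{plus}\\
 u_\alpha(s)&=\frac{\alpha}{\sqrt{-s}}
 \cos\Bigl(\frac43(-s)^{3/2}-\alpha\pi\Bigr)+O(s^{-2}),
 && s\to-\infty.\label{minus}
\end{align}
\end{theorem}

For $\alpha=0$ the RH problem is solved by Airy functions of $z+s$
\cite[Section 4]{IKO1}. These are entire, so $u_0\equiv0$ by \eqref{udef}.
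From now on we assume that $\alpha\neq0$.

It was conjectured in \cite{IKO2} that \eqref{minus} alone determines the
solution. Our route to \eqref{minus} passes through the real case of this
statement.

\begin{theorem}\label{thm:unique}
Let $\alpha>-1/2$, $\alpha\neq0$. A real solution of \eqref{P34} with the
asymptotic behavior \eqref{minus} coincides with $u_\alpha$.
\end{theorem}

\subsection{Earlier work and outline of the proof}

The proof in \cite{IKO2} applies the steepest descent method of Deift and
Zhou \cite{DZ} separately in the two limits. Each application involves four
transformations, a global parametrix, an Airy parametrix and a small norm RH
problem. For $s\to-\infty$ one must also open lenses and build a Bessel
parametrix. The later treatments \cite{WXZ,DXZ}, which allow one more Stokes
parameter, rest on the same kind of analysis or, at $+\infty$, on RH results
for the tronqu\'ee solutions of Painlev\'e II \cite[Chapter 11]{FIKN}.

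We work instead with the Lax pair, which is recalled in
Section~\ref{sec:lax}. In Section~\ref{sec:minus} an integration by parts
produces a real solution of \eqref{P34} satisfying \eqref{minus}, error term
included. To identify it with $u_\alpha$ we need two monodromy constants.
These do not depend on $s$, so it is enough to find their limits along a
sequence of zeros of the solution. There the linear system becomes a scalar
equation, and the only estimate required is on a ray free of turning points.
In Section~\ref{sec:plus} we deduce \eqref{plus} from the positivity of one
function, without any further asymptotic analysis of the linear system.

Several ingredients are known. Computing monodromy data in a limit is the
principle of the isomonodromy method \cite{IN}, and it was carried out with
scalar equations by Bassom, Clarkson, Law and McLeod \cite{BCLM}. The
reduction of the Painlev\'e XXXIV Lax pair to a scalar equation at zeros and
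poles is due to Xia, Xu and Zhao \cite{XXZ}. They use it in the opposite
direction, to get information on the scalar equation from known Painlev\'e
asymptotics. For Painlev\'e I, the scalar equation at a zero is used to
compute Stokes data in \cite{HLL}. The positive function of
Section~\ref{sec:plus} is essentially the diagonal of the correlation kernel
of \cite{IKO1}, and \eqref{riccati} is the usual Hamiltonian form of
Painlev\'e II, as in \cite{DXZ}. Positivity was used to single out the Airy
solutions of Painlev\'e II in \cite{CLV}.

\section{The Lax pair and its canonical solutions}\label{sec:lax}

\subsection{The linear system}

Let $u$ be a real solution of \eqref{P34} without poles on an interval $J$.
Define $\sigma$ by the first of the equations
\begin{equation}\label{system}
 u''=6u^2+4su-2\sigma,\qquad \sigma'=u.
\end{equation}
Then \eqref{P34} becomes
\begin{equation}\label{integral}
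 \tfrac14(u')^2-u(u^2+su-\sigma)=\alpha^2 .
\end{equation}
The left-hand side has derivative $u(\sigma'-u)$. Thus the second equation in
\eqref{system} holds too. Conversely, the left-hand side of \eqref{integral}
is a first integral of \eqref{system}.

A direct calculation shows that \eqref{system} makes the following two
equations for a column vector $Y$ compatible:
\begin{align}
 Y_z&=\Bigl(A_0+\frac{R}{z}\Bigr)Y,\qquad
 A_0=\begin{pmatrix}0&1\\z+s+u&0\end{pmatrix},\quad
 R=\begin{pmatrix}u'/2&-u\\u^2+su-\sigma&-u'/2\end{pmatrix},\label{zeq}\\
 Y_s&=\begin{pmatrix}0&1\\z+s+2u&0\end{pmatrix}Y.\label{seq}
\end{align}
Up to a constant gauge this is the Lax pair of \cite[Lemma 3.2]{IKO1}. We let
$z$ vary on the Riemann surface of $\log z$. By compatibility, a solution of
\eqref{zeq} at one value of $s$ extends to a \emph{joint solution}
$Y=(y,y_s)^T$ of both equations. All the matrices are traceless, so the
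determinant of two joint solutions is constant.

By \eqref{integral} the eigenvalues of $R$ are $\pm\alpha$. Hence every
solution of \eqref{zeq} is $O(|z|^{-|\alpha|})$ as $z\to0$ in a sector. Since
$2\alpha>-1$, the method of Frobenius also gives a solution
$z^\alpha\Phi(z)$ with $\Phi$ entire and $\Phi(0)\neq0$. We call such a
solution \emph{regular}. A joint solution that is regular for one $s$ is
regular for all $s$, because \eqref{seq} is entire in $z$.

\subsection{Canonical solutions}

We use the Liouville-Green theorem in the following form
\cite[Chapter 6, Theorem 11.1]{Olver}. Let $p\neq0$ and $h$ be analytic in a
simply connected domain, and let $\xi=\int p^{1/2}dz$. Fix a reference point,
possibly at infinity. Then $y_{zz}=(p+h)y$ has a solution
$y=p^{-1/4}e^{\xi}(1+\varepsilon)$ such that
\begin{equation}\label{LG}
 |\varepsilon|,\ |p^{-1/2}\varepsilon_z|\le e^{\mathcal V}-1,\qquad
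 \mathcal V=\int\bigl|p^{-1/4}(p^{-1/4})_{zz}-hp^{-1/2}\bigr|\,|dz|.
\end{equation}
The integral is taken from the reference point to $z$, along any path on
which $\Re\xi$ is nondecreasing.

If $y$ is the first entry of a solution of \eqref{zeq}, then
$\eta=(1-u/z)^{-1/2}y$ satisfies $\eta_{zz}=(z+s+O(1/z))\eta$ for large $z$.
Apply \eqref{LG} with $p=z+s$, so that $\xi=\pm\theta+O(z^{-1/2})$, along
paths made of horizontal and vertical segments in the $\xi$-plane. This gives
the usual canonical solutions of \eqref{zeq},
\begin{equation}\label{canon}
\begin{aligned}
 Y_0&\sim(z^{-1/4},-z^{1/4})^Te^{-\theta},&& |\arg z|<\pi,\\
 Y_\pm&\sim(z^{-1/4},z^{1/4})^Te^{\theta},&& -\pi/3<\pm\arg z<5\pi/3.
\end{aligned}
\end{equation}
The relative error in each entry is $O(z^{-1/2})$, uniformly in closed
subsectors and locally uniformly in $s$. Each of these solutions is recessive
in the middle of its sector, and is therefore unique. It follows that $Y_0$
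is real for $z>0$ and that $Y_-(z)=\overline{Y_+(\bar z)}$.

The solution $Y_*(z)=-iY_-(ze^{-2\pi i})$ is given by the same asymptotic
formula as $Y_0$, in the sector $\pi/3<\arg z<7\pi/3$. Letting $z\to\infty$
we find
\begin{equation}\label{dets}
 \det(Y_0,Y_+)=\det(Y_0,Y_-)=\det(Y_*,Y_+)=2.
\end{equation}
On the ray $\arg z=\pi$ we have $|e^\theta|=1$, and the basis $Y_+,Y_*$ shows
that no nonzero solution has a first entry that is $o(|z|^{-1/4})$. So $Y_+$
is determined by the behavior of its first entry on this ray.

\begin{lemma}\label{lem:joint}
$Y_+$ and $Y_-$ are joint solutions.
\end{lemma}

\begin{proof}
Let $(y,y_s)^T$ be the joint solution that equals $Y_+$ at $s=s_1$, and let
$\arg z=\pi$. The functions $E_\pm=(y_s\pm z^{1/2}y)e^{\mp sz^{1/2}}$
satisfy, for bounded $s$,
\[
 \partial_sE_\pm=(s+2u)\,y\,e^{\mp sz^{1/2}}
 =O(|z|^{-1/2})\,(|E_+|+|E_-|).
\]
At $s_1$ they are $O(|z|^{1/4})$, so Gronwall's inequality gives
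$E_\pm(s)=E_\pm(s_1)+O(|z|^{-1/4})$. Hence $y\sim z^{-1/4}e^\theta$ on the
ray for every $s\in J$, and the joint solution is $Y_+$. The claim for $Y_-$
follows by conjugation.
\end{proof}

\subsection{Relation to the model RH problem}

\begin{lemma}\label{lem:criterion}
Suppose that
\begin{equation}\label{cond}
 Y_0=i(Y_+-Y_-)\qquad\text{and}\qquad Y_0\text{ is regular}.
\end{equation}
Then $u=u_\alpha$ on $J$, and
\begin{equation}\label{stokes}
 Y_0=Y_*+ie^{2\pi i\alpha}Y_+ .
\end{equation}
\end{lemma}

\begin{proof}
Regularity gives $Y_0(z)=e^{2\pi i\alpha}Y_0(ze^{-2\pi i})$, so that
$\det(Y_0,Y_*)=-2ie^{2\pi i\alpha}$ by \eqref{dets}. The two sides of
\eqref{stokes} thus have the same determinant with $Y_*$, and also with
$Y_+$. This proves \eqref{stokes}. Now put
\[
 \Psi(z)=\frac1{\sqrt2}\begin{pmatrix}1&0\\0&-i\end{pmatrix}\times
 \begin{cases}
 \bigl(Y_0(z),\ iY_+(z)\bigr),& z\in\Omega_1,\\
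 \bigl(-iY_-(ze^{-2\pi i}),\ iY_+(z)\bigr),& z\in\Omega_2,\\
 \bigl(iY_+(ze^{2\pi i}),\ iY_-(z)\bigr),& z\in\Omega_3,\\
 \bigl(Y_0(z),\ iY_-(z)\bigr),& z\in\Omega_4.
 \end{cases}
\]
The jump on $\Sigma_1$ is the identity in \eqref{cond}, and the jump on
$\Sigma_3$ holds by construction. The jumps on $\Sigma_2$ and $\Sigma_4$ are
\eqref{stokes} and its complex conjugate. Condition (c) follows from
\eqref{canon}, and (d) from the behavior of solutions at the origin. So $\Psi$
solves the model RH problem, and \eqref{udef} and \eqref{zeq} give
$u_\alpha=-R_{12}=u$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: asymptotics as $s\to-\infty$}
\label{sec:minus}

In this section we write $x=-s$, $t=\frac43x^{3/2}$ and $\tau=t-\alpha\pi$.

\subsection{A solution with the required behavior}

\begin{lemma}\label{lem:exist}
Equation \eqref{P34} has a real solution with the asymptotic behavior
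\eqref{minus}.
\end{lemma}

\begin{proof}
Introduce real variables $b,W$ and a complex variable $a$ by
\[
 b=\frac{\sigma}{2\sqrt x},\qquad W=\sqrt x\,u+b,\qquad
 ae^{i\tau}=W+\frac i2u'.
\]
With a dot for $d/dt$, the system \eqref{system} becomes
\[
 \dot b=-\frac{W}{3t},\qquad
 \dot a=-\frac{e^{-i\tau}}{t}\Bigl(\frac b3+2i(W-b)^2\Bigr),\qquad
 W=\Re(ae^{i\tau}).
\]
Thus $\dot b$ and $\dot a-2iab/t$ are finite sums of terms
$t^{-1}P(a,\bar a,b)e^{ik\tau}$, where $P$ is a polynomial and $k$ is a
\emph{nonzero} integer.

Solve the system backwards from $a(T)=\alpha$, $b(T)=0$. On an interval
$[t,T]$, $t\geq1$, where $|a-\alpha|+|b|\le1$, the derivatives $\dot a$ and
$\dot b$ are $O(1/t)$. One integration by parts then shows that each of the
oscillating terms has integral $O(1/t)$ over $[t,T]$. This gives $b=O(1/t)$
first. The remaining term $2iab/t$ is then $O(t^{-2})$, and we obtain
\begin{equation}\label{avg}
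 |a(t)-\alpha|+|b(t)|\le C/t,
\end{equation}
where $C\geq1$ depends only on $\alpha$. By continuity the solution exists
and satisfies \eqref{avg} on all of $[2C,T]$. Let $T\to\infty$ along a
sequence for which the values at $t=2C$ converge. The limit is a solution
satisfying \eqref{avg} on $[2C,\infty)$.

For this solution $u=(W-b)/\sqrt x=\alpha x^{-1/2}\cos\tau+O(x^{-2})$, which
is \eqref{minus}. The first integral in \eqref{integral} equals
$|a|^2-b^2-u^3$. This tends to $\alpha^2$, so $u$ solves \eqref{P34}.
\end{proof}

\subsection{The linear system at the zeros of $u$}

\begin{lemma}\label{lem:monodromy}
Let $u$ be a real solution of \eqref{P34} without poles on $J=(-\infty,s_0)$,
where $s_0\le\infty$. If $u$ behaves as in \eqref{minus}, then \eqref{cond}
holds for all $s\in J$.
\end{lemma}

\begin{proof}
The integral of \eqref{minus} converges at $-\infty$, so $\sigma$ is bounded
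there. Also, as $s$ increases, $u/\alpha$ changes from positive to negative
near the point where $\tau=4\pi n-\pi/2$. At any zero of $u$ we have
$u'=\pm2\alpha$ by \eqref{integral}. Hence there are points $s_n=-x_n$ with
\begin{equation}\label{zeros}
 u(s_n)=0,\qquad u'(s_n)=-2\alpha,\qquad
 \tfrac23x_n^{3/2}=2\pi n+\tfrac{\pi\alpha}2-\tfrac\pi4+o(1).
\end{equation}
At $s=s_n$ a solution of \eqref{zeq} has the form $(y,\,y_z+\alpha y/z)^T$,
where
\begin{equation}\label{scalar}
 y_{zz}=\Bigl(z-x_n-\frac{\sigma(s_n)}{z}
 +\frac{\alpha(\alpha+1)}{z^2}\Bigr)y .
\end{equation}
In particular, the determinant of two solutions is the Wronskian of their
first entries.

Let $f_n$ be the first entry of $Y_+$ at $s=s_n$. Apply \eqref{LG} to
\eqref{scalar} on the ray $\arg z=\pi$, with $p=z-x_n$ and the reference
point at infinity. The resulting solution has the same behavior on this ray
as $f_n$, so
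\[
 f_n(z)=(z-x_n)^{-1/4}e^{\frac23(z-x_n)^{3/2}}(1+\varepsilon),\qquad
 \arg(z-x_n)=\pi .
\]
At the point $z=\zeta/\sqrt{x_n}$, with $\zeta\le-1$ fixed, \eqref{LG} holds
with
\[
 \mathcal V\le\int_{|z|}^\infty\Bigl(\frac{5}{16(x_n+\rho)^{2}}
 +\frac{|\sigma(s_n)|}{\rho}+\frac{|\alpha(\alpha+1)|}{\rho^2}\Bigr)
 \frac{d\rho}{\sqrt{x_n+\rho}}
 \le\frac{|\alpha(\alpha+1)|}{|\zeta|}+o(1).
\]
At the same point,
$\frac23(z-x_n)^{3/2}=-\frac23ix_n^{3/2}+i\zeta+o(1)$. By \eqref{zeros}, the
functions $g_n(\zeta)=x_n^{1/4}f_n(\zeta/\sqrt{x_n})$ therefore satisfy
\begin{equation}\label{gn}
 \limsup_{n\to\infty}\bigl|g_n(\zeta)e^{-i(\zeta-\pi\alpha/2)}-1\bigr|
 \le e^{|\alpha(\alpha+1)/\zeta|}-1,\qquad \arg\zeta=\pi,\ |\zeta|\ge1 .
\end{equation}
By \eqref{LG} the sequences $g_n(-1)$ and $g_n'(-1)$ are bounded. In the
variable $\zeta$, the coefficient of \eqref{scalar} tends to
$-1+\alpha(\alpha+1)/\zeta^2$. So, after passing to a subsequence, $g_n$
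converges locally uniformly on the Riemann surface of $\log\zeta$ to a
solution $g$ of $g''=(-1+\alpha(\alpha+1)/\zeta^2)g$. By \eqref{gn} it is the
Hankel function
\[
 g(\zeta)=i\sqrt{\pi\zeta/2}\,\bigl(J_\nu(\zeta)+iN_\nu(\zeta)\bigr),
 \qquad \nu=\alpha+\tfrac12>0,
\]
where $J_\nu$ and $N_\nu$ are the Bessel functions of the first and second
kind. Indeed, this function is asymptotic to $e^{i(\zeta-\pi\alpha/2)}$ for
$0\le\arg\zeta\le\pi$ \cite[9.2.3]{AS}. In the same way, the rescaled first
entry of $Y_-$ tends to $g^*(\zeta)=\overline{g(\bar\zeta)}$.

We can now check the two parts of \eqref{cond}. By Lemma~\ref{lem:joint},
$\det(Y_-,Y_+)$ is constant. The rescaling preserves Wronskians, so this
constant is $g^*g'-(g^*)'g=2i$. By \eqref{dets}, $i(Y_+-Y_-)=cY_0$ for some
$c$, and taking the determinant with $Y_+$ gives $c=1$.

Next, write a regular joint solution as $c_+Y_++c_-Y_-$, with constants
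$c_\pm$. Its rescaled first entry at $s_n$, multiplied by $\zeta^{-\alpha}$,
is an entire function. These functions converge uniformly on circles around
the origin, so their limit
\[
 \zeta^{-\alpha}(c_+g+c_-g^*)=\sqrt{\pi/2}\;\zeta^{1/2-\alpha}
 \bigl(i(c_+-c_-)J_\nu(\zeta)-(c_++c_-)N_\nu(\zeta)\bigr)
\]
is entire as well. Now $\zeta^{1/2-\alpha}J_\nu$ is entire. The function
$\zeta^{1/2-\alpha}N_\nu$ is not, since near $0$ it is asymptotic to a
nonzero multiple of $\zeta^{-2\alpha}$, and $0\neq-2\alpha<1$. Hence
$c_-=-c_+$, and $Y_0=i(Y_+-Y_-)$ is regular.
\end{proof}

\subsection{Conclusion of the proof of \eqref{minus}}

Lemmas~\ref{lem:monodromy} and \ref{lem:criterion} prove
Theorem~\ref{thm:unique}. In particular, the solution of
Lemma~\ref{lem:exist} is $u_\alpha$. This proves \eqref{minus}.

\section{Proof of Theorem \ref{thm:main}: asymptotics as $s\to+\infty$}
\label{sec:plus}

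We now know that $u=u_\alpha$ is real on a half-line. Being analytic on
$\mathbb R$, it is real on $\mathbb R$, and Lemma~\ref{lem:monodromy} applies
with $J=\mathbb R$. Thus \eqref{cond} and \eqref{stokes} hold for all real
$s$, and $Y_0$ is a joint solution. The vector
\[
 \Phi=z^{-\alpha}Y_0=(\psi,\psi_s)^T
\]
is entire in $z$, real for real $z$, and nowhere zero. We put
\[
 \phi(s)=\psi(0,s),\qquad
 K(z,s)=\det(\Phi_z,\Phi)=\psi_z\psi_s-\psi\psi_{sz}.
\]

\subsection{Positivity}

\begin{lemma}\label{lem:positive}
We have $K(w,s)\geq0$ for all $w\geq0$ and $s\in\mathbb R$.
\end{lemma}

\begin{proof}
By continuity we may take $w>0$. For $0\le\arg z\le\pi$ let
\[
 G(z)=\frac{\det\bigl(\Phi(z),\Phi(w)\bigr)\,
 \det\bigl(z^\alpha Y_+(z),\Phi(w)\bigr)}{(z-w)^2}.
\]
By \eqref{dets}, $G$ has at most a simple pole at $w$, with residue
$-2K(w,s)$. At the origin it is $O(|z|^{\alpha-|\alpha|})$, which is
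integrable. At infinity it is $O(|z|^{-3/2})$. This follows from
\eqref{canon} for $\arg z\le2\pi/3$, and from \eqref{canon} and
\eqref{stokes} for $2\pi/3\le\arg z\le\pi$, where $e^\theta$ is bounded.
Cauchy's theorem gives
\[
 \mathrm{p.v.}\int_{\mathbb R}G(z)\,dz=-2\pi iK(w,s).
\]
On the real line $\Im(z^\alpha Y_+)=-\frac12|z|^{2\alpha}\Phi$. For $z>0$
this is \eqref{cond}, and for $z<0$ it is \eqref{stokes}, since
$Y_*=-i\overline{Y_+}$ there. Taking imaginary parts we obtain
\[
 K(w,s)=\frac1{4\pi}\int_{\mathbb R}
 \Bigl(\frac{\det(\Phi(z),\Phi(w))}{z-w}\Bigr)^2|z|^{2\alpha}\,dz\geq0 .
 \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:zeros}
The function $\phi$ has only finitely many zeros in $[0,\infty)$.
\end{lemma}

\begin{proof}
For $z,s\geq0$ write $\Phi=|\Phi|(\sin\omega,\cos\omega)^T$ with a continuous
angle $\omega(z,s)$. By \eqref{canon}, $\psi>0$ for large $z$, locally
uniformly in $s$, so we can choose $\omega$ to lie in $(0,\pi)$ there. Since
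$|\Phi|^2\omega_z=K\geq0$, it follows that $\omega(0,s)<\pi$ for all
$s\geq0$. On the other hand, $\omega_s=1$ whenever $\omega\in\pi\mathbb Z$.
Thus $\omega(0,s)$ takes each value in $\pi\mathbb Z$ at most once, and it
takes none that is below $\omega(0,0)$.
\end{proof}

\subsection{A Riccati equation}

Write $K(s)=K(0,s)$, and expand $z\Phi_z=(zA_0+R-\alpha)\Phi$ at $z=0$. The
first two orders give
\[
 R\Phi=\alpha\Phi,\qquad (1+\alpha-R)\Phi_z=A_0\Phi\qquad\text{at } z=0 .
\]
Take the determinant of the second relation with $\Phi$. As $R$ is traceless,
$\det(R\Phi_z,\Phi)=-\det(\Phi_z,R\Phi)=-\alpha K$. This gives the first of
the identities
\begin{equation}\label{K}
 (2\alpha+1)K=(\phi')^2-(s+u)\phi^2,\qquad K'=-\phi^2,
\end{equation}
and the second follows from \eqref{seq}. Beyond the last zero of $\phi$
define
\[
 q=-\phi'/\phi,\qquad v=(2\alpha+1)K/\phi^2\geq0 .
\]
From \eqref{K}, the equation $\phi''=(s+2u)\phi$ and the first row of
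$R\Phi=\alpha\Phi$ we get, in turn,
\begin{equation}\label{riccati}
 q^2=s+u+v,\qquad q'=s+2v-q^2,\qquad u'=2\alpha-2qu .
\end{equation}

\subsection{Conclusion of the proof of \eqref{plus}}

Since $K\geq0$ and $K'=-\phi^2$, the function $\phi$ is square integrable at
$+\infty$. Hence $q>0$ at some point $s\geq1$ beyond the last zero of $\phi$.
By \eqref{riccati} we have $q'\geq s-q^2$. So from that point on $q$ stays
positive, and $(q-\frac12\sqrt s)'\geq\frac12$ whenever $q\le\frac12\sqrt s$.
Therefore
\begin{equation}\label{qlower}
 2q\geq\sqrt s\qquad\text{for all large } s .
\end{equation}
By comparison with $\pm Cs^{-k-1/2}$, it follows that for any function $d$
\begin{equation}\label{damp}
 d'=-2qd+O(s^{-k})\qquad\text{implies}\qquad d=O(s^{-k-1/2}).
\end{equation}
The last equation in \eqref{riccati} now gives $u=O(s^{-1/2})$.

In particular, \eqref{K} shows that $(2\alpha+1)K\le(\phi')^2$ for large $s$.
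As $\phi$ is eventually monotone and bounded, $\liminf|\phi'|=0$, so the
decreasing function $K$ tends to $0$. Using \eqref{qlower} once more,
\[
 0\le\frac{v(s)}{2\alpha+1}=\int_s^\infty\frac{\phi(r)^2}{\phi(s)^2}\,dr
 \le\int_s^\infty e^{-\sqrt s\,(r-s)}\,dr=\frac1{\sqrt s}.
\]
The first equation in \eqref{riccati} then yields $q=\sqrt s+O(1/s)$. Finally,
$d=u-\alpha/\sqrt s$ satisfies
\[
 d'=-2qd+2\alpha\Bigl(1-\frac q{\sqrt s}\Bigr)+\frac{\alpha}{2s^{3/2}}
 =-2qd+O(s^{-3/2}),
\]
and \eqref{damp} gives $d=O(s^{-2})$. This is \eqref{plus}, and the proof of
Theorem~\ref{thm:main} is complete.

\end{document}
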